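\documentclass[preprint]{epl}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Kinetic origin of the large-scale organization\\
of atmospheric reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Kinetic origin of atmospheric networks}
\institute{}

\maketitle

\begin{abstract}
The reaction network of the Earth's atmosphere has been reported to be
scale-free and modular, whereas those of other planets are small, dense
and single-scale. Sol\'e and Munteanu conjectured that the injection of
reactive compounds causes the difference. Here we prove this conjecture
for a class of nonlinear mass-action models, at finite temperature and
with arbitrary bounded disorder in the rate constants. Without injection
the network is asymptotically a complete graph, even if light holds it
far from equilibrium. A broad injection of any fixed strength turns the
same chemistry into a clustered, disassortative small world with nested
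modules and degree exponent $\gamma=2$. Steeper sources give every
exponent between 1 and 2. Conversely, the size of the network bounds from
below the injection of species of high free energy. In these models it is
such a source, and not disequilibrium as such, that the topology reveals.
\end{abstract}

\section{Introduction}

The gases of a planetary atmosphere are continually transformed by
collisions and by starlight, and on Earth they are also replenished by the
biosphere. Each atmosphere thus defines a chemical reaction network (CRN).
Following Gleiss et al.~\cite{gleiss}, Sol\'e and Munteanu~\cite{SM}
compared these networks and found two types. The terrestrial CRN is sparse,
scale-free with exponent $\gamma\approx2.16$, and hierarchically modular.
Those of Mars, Venus, Titan and the giant planets are dense and
single-scale. They associated the second type with equilibrium, conjectured
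that an input of reactive compounds could generate the first, and asked for
a test by kinetic models.

Later comparisons of reaction lists have refined this
picture~\cite{holme,jolley,wong}, but its meaning is disputed. Lee et
al.~\cite{lee} fitted the degree distributions with a neutral theory and
ascribed the difference mainly to network size. On the kinetic side, Fisher
et al.~\cite{fisher1,fisher2} showed numerically that flux-weighted measures
of a prescribed reaction list respond to vertical mixing and to surface
sources. Scale-free CRNs have also been obtained in simulated cells, through
mutation and selection of reaction paths~\cite{furusawa}. To our knowledge,
no previous work derives the two types of atmospheric network from rate
equations.

We give such a derivation for a class of model chemistries that contain no
hubs or modules to begin with. Two known ideas are used. A walker that jumps
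only to lower states visits them according to Zipf's law, as shown by
Corominas-Murtra, Hanel and Thurner~\cite{ssr1,ssr2} (see also~\cite{moran}).
And graphs built by sampling edges can be dense or scale-free, depending on
the sampling weights that are postulated~\cite{crane,janson}. Our first step
extends the former result to reversible bimolecular kinetics with disorder,
light and an arbitrary source. The sampling weights then follow from the
kinetics, and we obtain from them each of the features reported for the
Earth in~\cite{SM}.

\section{Reaction graphs}

Consider species $X_1,\dots,X_N$ with mole fractions $c_i$, ranked by their
standard free energies $g_i$ in units of $k_BT$. We take $g_1=0$ and
\begin{equation}
0<\delta\le g_{i+1}-g_i\le\Delta .
\label{ladder}
\end{equation}
The conversion of $X_i$ into $X_j$ carries the Arrhenius factor
$w_{ij}=\min\{1,e^{g_i-g_j}\}$, with $w_{ii}=0$. Downhill steps are thus
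barrierless, as in landscape models of the Barrat--M\'ezard
type~\cite{barrat}. In a reactive collision $X_i+X_m\to X_j+X_n$ both partners
are converted, $i$ into $j$ and $m$ into $n$. Each ordered quadruple has the
mass-action flux
\begin{equation}
v(ij,mn)=\tfrac12\,\kappa(ij,mn)\,w_{ij}w_{mn}\,c_ic_m ,
\qquad 1\le\kappa\le\Lambda .
\label{flux}
\end{equation}
The prefactors are arbitrary apart from the symmetries
$\kappa(ij,mn)=\kappa(mn,ij)=\kappa(ji,nm)$. Since $e^{-g_i}w_{ij}$ is
symmetric, these reactions obey detailed balance at $c_i\propto e^{-g_i}$.

There are two kinds of forcing. {\em Light} drives $X_i\to X_j$ ($j\ne i$)
with flux $u_{ij}c_i$, where $0\le u_{ij}\le u$, and $u_{ij}=0$ if $g_j-g_i$
exceeds the largest photon energy $\epsilon$. {\em Injection} represents a
surface that takes up the most stable gas $X_1$ and returns it as $X_x$, with
flux $\beta_xc_1$ ($\beta_1=0$). The total $\beta=\sum_x\beta_x$ does not
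depend on $N$. The source will enter through
\begin{equation}
B_x=\sum_{i>x}\beta_i ,\qquad s_x=\beta_x+B_x/x .
\end{equation}
The rate equations preserve the simplex $\sum_ic_i=1$, so a steady state
exists by Brouwer's theorem. All results below hold for {\em every} steady
state.

The CRN of an atmosphere consists of the reactions that take place in it.
We therefore record the thermal and photochemical events of a steady state
in a window that contains $M$ events on average. Each reaction occurs an
independent Poisson number of times, with mean proportional to its flux.
Injection is not recorded. As in~\cite{SM}, every reactant of a recorded
reaction is linked to each of its products. Loops and repeated links are
dropped. The resulting graph has $V$ nodes and $E$ links, and $k_x$ is the
degree of $X_x$. Unless stated otherwise,
\begin{equation}
M=\mu N\ell^2,\qquad \ell=\ln N,
\end{equation}
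with $\mu$ a sufficiently large constant. At this scale even the rarest
species of a broadly injected atmosphere gets recorded.

The clustering coefficient $C_x$ is the fraction of pairs of neighbours of $x$
that are linked. The assortativity $r$ is the correlation coefficient of the
degrees at the two ends of a link~\cite{newman}. The modularity of a partition
of the nodes is~\cite{NG}
\begin{equation}
Q=\sum_m\left[\frac{E_m}{E}-\left(\frac{\Omega_m}{2E}\right)^2\right],
\label{Q}
\end{equation}
where module $m$ has $E_m$ internal links and total degree $\Omega_m$.

We write $F\lesssim G$ if $F/G$ is bounded above, and $F\asymp G$ if also
$G\lesssim F$. The bounds may depend on the fixed parameters, but not on $N$,
on $M$, on the ranks or on the particular $\kappa$ and $u_{ij}$. Where $\mu$ is
displayed, they do not depend on $\mu$. Statements about the graph hold with
probability tending to one as $N\to\infty$.

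\section{Stationary fluxes}

Let $A=\sum_{i,j}c_iw_{ij}$, which is at least $e^{-\Delta}$ by (\ref{ladder}).
Sum (\ref{flux}) over the partners and add the photoreaction, for which
$u_{ij}\le ue^{\epsilon}w_{ij}$. The atmospheric flux from $X_i$ to $X_j$ then
takes the form $Ac_iq_{ij}$, with
\begin{equation}
w_{ij}\le q_{ij}\le Kw_{ij},\qquad K=\Lambda+ue^{\epsilon+\Delta}.
\label{q}
\end{equation}
The $q_{ij}$ depend on the unknown concentrations, but only (\ref{q}) will be
needed. Put $\theta=c_1/A\le e^{\Delta}$ and
\begin{equation}
f_x=c_x\sum_jw_{xj},\quad
T_x=\sum_{i>x}c_i,\quad
y_x=\sum_{i<x}c_ie^{g_i-g_x},\quad
p_x=\sum_ic_iw_{ix}=y_x+T_x .
\end{equation}
Here $f_x$ measures the turnover of $X_x$ and $p_x$ its chemical production.
We have $A=\sum_xf_x$ and, by (\ref{ladder}), $f_x\asymp xc_x$.

For $x\ge2$ the balance of $X_x$ reads
$c_x\sum_jq_{xj}=\sum_ic_iq_{ix}+\theta\beta_x$, whence
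\begin{equation}
f_x\asymp y_x+T_x+\theta\beta_x .
\label{local}
\end{equation}
Adding the balances of all ranks above $x$ gives
\begin{equation}
\sum_{j\le x<i}c_iq_{ij}=\theta B_x+\sum_{i\le x<j}c_iq_{ij},
\qquad 1\le x<N .
\label{cut}
\end{equation}
The left side lies between $xT_x$ and $KxT_x$. The last sum is at most
$K\omega y_{x+1}$, with $\omega=1/(1-e^{-\delta})$. Therefore
\begin{equation}
\theta B_x/K\le xT_x\le\theta B_x+K\omega y_{x+1}.
\label{T}
\end{equation}
At $x=1$ this gives $1-c_1\le c_1(\beta e^{\Delta}+K\omega)$, so
$f_1\asymp c_1\asymp1$. For $x\ge2$ it gives
$\theta B_x/(Kx)\le T_x\le T_{x-1}\lesssim\theta s_x+y_x$. Substitution in
(\ref{local}) yields the basic relation between source and turnover,
\begin{equation}
f_x\asymp y_x+\theta s_x\quad(x\ge2),\qquad p_x\lesssim f_x\quad(x\ge1).
\label{main}
\end{equation}
The term $B_x/x$ in $s_x$ has a simple meaning. Everything injected above $x$
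must come down across $x$, and each of the $x$ lowest species catches a
comparable share. As in a turbulent cascade, flux conservation keeps the
disorder from altering the exponents.

It remains to bound the uphill term $y_x$. By (\ref{main}),
$c_x\le D(y_x+\theta s_x)/x$ for some constant $D$. The increasing sequence
$Y_x=e^{g_x}y_x$ starts at $Y_2=c_1$ and satisfies
\[
Y_{x+1}=Y_x+e^{g_x}c_x\le(1+D/x)Y_x+D\theta e^{g_x}s_x/x .
\]
We iterate, using $\prod_{i<j<x}(1+D/j)\le(x/i)^D$ and $x/i\le1+x-i$, and find
\begin{equation}
c_1e^{-g_x}\le y_x\le x^De^{-g_x}
+D\theta\sum_{i=2}^{x-1}(1+x-i)^De^{-\delta(x-i)}\,\frac{s_i}{i}.
\label{y}
\end{equation}
If $s_x\asymp x^{-\sigma}$, the same bound on $x/i$ reduces this to
\begin{equation}
y_x\lesssim x^De^{-g_x}+\theta x^{-\sigma-1}.
\label{ypow}
\end{equation}

To pass from fluxes to links, note that the total recorded flux lies between
$A^2/2$ and $KA^2$. An event $(ij,mn)$ creates two {\em direct} links,
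$\{i,j\}$ and $\{m,n\}$, and two {\em crossed} links, $\{i,n\}$ and $\{m,j\}$.
Place these in four separate graphs, and add the photoreactions to the first.
The CRN is the union of the four. Within each of them, different pairs of
nodes are joined by disjoint sets of reactions, so the links are independent.
For $a<b$, the mean number of events joining $a$ and $b$ in a direct and in a
crossed graph is, respectively,
\begin{equation}
\lambda_{ab}\asymp\frac MA\,(c_b+c_aw_{ab}),\qquad
\lambda'_{ab}\asymp\frac M{A^2}\,(f_ap_b+f_bp_a),
\label{lambda}
\end{equation}
where $c_aw_{ab}\le y_b$. A mean $\lambda$ gives a link with probability
$1-e^{-\lambda}\asymp\min\{1,\lambda\}$. By (\ref{main}), the mean number of
events involving $X_x$ is
\begin{equation}
\nu_x\lesssim Mf_x/A .
\label{nu}
\end{equation}

Link counts in any one of the four graphs are controlled by the Chernoff
bounds~\cite{JLR}. A sum of independent indicators with mean $h$ is below
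$h/2$ with probability at most $e^{-h/8}$. For any $h'\ge h$, it is above
$2h'$ with probability at most $e^{-h'/3}$. We use these with $h\ge24\ell$ and
$h'\ge24\ell$ respectively, so they apply simultaneously to all the $O(N)$
counts considered below.

\section{Planetary networks}

\begin{table}[t]
\caption{Asymptotic properties derived here ($\ell=\ln N$), and the values
reported in~\cite{SM}. The distance is that of a typical pair in the first
row, the diameter in the second, and the mean path length in the others.}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $V$ & $\langle k\rangle$ & Distance & $\langle C\rangle$ & Degrees & Modular\\
\hline
No injection & $\asymp\ell$ & $\sim V$ & 1 & $\to1$ & single-scale & NO\\
Broad injection & $N$ & $\asymp\ell^2$ & $\le3$ & $\asymp1$ & $\gamma=2$ & YES\\
\hline
Mars & 31 & 9.29 & 1.89 & 0.61 & single-scale & NO\\
Venus & 42 & 8.33 & 2.07 & 0.59 & single-scale & NO\\
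Titan & 71 & 11.16 & 2.08 & 0.55 & single-scale & NO\\
Earth & 248 & 6.27 & 2.75 & 0.31 & $\gamma=2.16$ & YES\\
\hline
\end{tabular}
\end{center}
\end{table}

The two main regimes are summarized in table~\ref{tab}. We begin with a planet
that has no source.

\medskip\noindent
{\bf Result 1.} {\em Let $\beta=0$, with light of any fixed intensity and photon
energy. Let $M\to\infty$ in any way such that $\ln M\le\delta N/2$. Then
$V\asymp\ln M$, and all but $O(\ln\ln M)$ nodes form a complete graph.
Consequently almost all degrees are $V(1-o(1))$, $\langle C\rangle\to1$, and
the maximum of $Q$ over all partitions tends to zero.}
\medskip

Indeed, (\ref{main}) and (\ref{y}) give
$e^{-g_x}\lesssim f_x\lesssim x^De^{-g_x}$, and so $A\asymp1$. Let $x_-$ be the
last rank with $g_x\le\ln M-2\ln\ln M$, and $x_+$ the first with
$g_x\ge\ln M+(D+1)\ln\ln M$. By (\ref{ladder}), $x_\pm\asymp\ln M$ and
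$x_+-x_-\lesssim\ln\ln M$. For $a<b\le x_-$ we have
$\lambda_{ab}\gtrsim Me^{-g_b}/b\gtrsim\ln M$. There are $O(\ln^2M)$ such pairs,
so all are linked. At the other end,
\[
\sum_{x\ge x_+}\nu_x\lesssim Mx_+^De^{-g_{x_+}}\lesssim1/\ln M ,
\]
so no rank from $x_+$ on is recorded. The claims on size, degrees and
clustering follow. Finally, $2EQ$ is the sum, over ordered pairs $(a,b)$ in a
common module, of the adjacency element minus $k_ak_b/2E$. These terms are
uniformly $o(1)$ for distinct nodes of the complete graph, and bounded for the
other $o(V^2)$ pairs. Since $2E\sim V^2$, $Q\to0$ uniformly.

We now switch on the source. Call it {\em broad} if $s_x\asymp1/x$ for
$1\le x\le N$. Uniform injection, $\beta_x=\beta/(N-1)$, is broad for every
fixed $\beta>0$: the term $B_x/x$ supplies the lower bound for $x\le N/2$, and
$\beta_x$ supplies it above. The same holds for $\beta_x\propto x^{-\tau}$
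with any $\tau<1$.

\medskip\noindent
{\bf Result 2.} {\em Under broad injection, with or without light, $V=N$,
$\langle k\rangle\asymp\ell^2$, and the following hold.

(a) The diameter is at most 3 and $\langle C\rangle\gtrsim1$, whereas a random
graph of equal density has $\langle C\rangle\asymp\ell^2/N$.

(b) For each fixed $\alpha>0$, the fraction of nodes of degree at least $k$ is
\begin{equation}
P_{\rm cum}(k)\asymp\ell/k,\qquad \ell\le k\le N^{1-\alpha}.
\end{equation}
The network is thus scale-free, $P_{\rm cum}\sim k^{1-\gamma}$, with $\gamma=2$.

(c) The assortativity $r$ is negative, and every $C_x$ equals
$\min\{1,N/k_x^2\}$ to within a factor $O(\ell^2)$.

(d) There are constants $n_0$ and $Q_0>0$ such that, for every $n$ with
$n_0\le n\le\ell/2$, the partition into $n$ shells of equal width in $\ln x$
has $Q\ge Q_0$.}
\medskip

We first evaluate the link intensities. By (\ref{main}) and (\ref{ypow}),
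$A\asymp1+\theta\ell$. Since $\theta\asymp1/A$, it follows that
$A\asymp\sqrt\ell$ and $\theta/A\asymp1/\ell$. For all $x$ we have
$f_x\gtrsim\theta/x$ and $c_x\gtrsim\theta/x^2$, and hence
$p_x\ge T_x\gtrsim\theta/x$ for $x\le N/2$. For $x\ge\ell$ the first term of
(\ref{ypow}) is dominated by the second, so that $f_x,p_x\lesssim\theta/x$ and
$c_x,y_x\lesssim\theta/x^2$. For $a<b$, (\ref{lambda}) now gives
\begin{equation}
\lambda_{ab}\gtrsim\frac{\mu N\ell}{b^2},\qquad
\lambda'_{ab}\gtrsim\frac{\mu N}{ab}\quad\text{(the latter if }a\le N/2),
\label{int}
\end{equation}
and both reverse inequalities hold whenever $a\ge\ell$.

Call the ranks $x\le\sqrt N$ the {\em core}. Within it
$\lambda_{ab}\gtrsim\mu\ell$, so for large $\mu$ the core is a complete graph.
In a crossed graph, the mean number of core neighbours of any node $x$ is at
least a constant times
\begin{equation}
\sum_{a\le\sqrt N,\ a\ne x}\min\Bigl\{1,\frac{\mu N}{ax}\Bigr\}
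\ge\sum_{\mu\le a\le\sqrt N,\ a\ne x}\frac\mu a\gtrsim\mu\ell .
\label{core}
\end{equation}
This mean exceeds $24\ell$ for large $\mu$. Every species therefore has
$\gtrsim\ell$ core neighbours, which gives $V=N$ and diameter at most 3. For
$x>\sqrt N$, the terms $a\le N/x$ show that the number of core neighbours is
also $\gtrsim N/x$.

Next we show that
\begin{equation}
k_x\asymp\frac Nx\ln(1+x)\qquad(x\ge\ell),
\label{deg}
\end{equation}
the lower bound being valid for all $x$. The right side decreases with $x$ and
is at least $\ell$. Extending the first sum in (\ref{core}) to $a\le N/2$ gives
the lower bound, because
$\sum_{a\le N/2}\min\{1,N/ax\}\asymp(N/x)\ln(1+x)$. For the upper bound, the
ranks below $\ell$ contribute at most $\ell$ neighbours. The remaining crossed
links have mean $\lesssim\sum_{a\le N}\min\{1,N/ax\}$, again of the stated
order. The remaining direct links have mean at most a constant times
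\[
x\min\{1,N\ell/x^2\}+\sum_{b>x}\min\{1,N\ell/b^2\}
\lesssim\min\{N\ell/x,\sqrt{N\ell}\}.
\]
This is $\lesssim(N/x)\ln(1+x)$, by the first entry of the minimum if
$x\ge N^{1/4}$ and by the second otherwise. The Chernoff bounds complete the
proof of (\ref{deg}). The ranks below $\ell$ have total degree at most $N\ell$,
so summation gives $E\asymp N\ell^2$.

A node with $x>N/2$ has $O(\ell)$ neighbours, of which $\gtrsim\ell$ lie in the
complete core. Thus $C_x\gtrsim1$ for half of the nodes, which finishes (a).

For (b), if $x\ge\ell$ and $k_x\ge k$, then $x\lesssim N\ell/k$ by (\ref{deg}).
The lower ranks add at most $\ell\le N\ell/k$ nodes. Conversely, let $\zeta$ be
a small constant and $x\le\zeta N\ell/k$. For large $N$ we have
$\zeta N\ell/k\ge N^\alpha$, so the lower bound in (\ref{deg}) gives
$k_x\gtrsim\alpha k/\zeta$. All these nodes have degree at least $k$ once
$\zeta$ is small enough.

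For (c), the sign of $r$ is that of
\[
\frac1E\sum_{\text{links }\{a,b\}}k_ak_b-\Bigl(\frac1{2E}\sum_xk_x^2\Bigr)^2 .
\]
The first term is at most $(\sum_xk_x)^2/2E=2E\lesssim N\ell^2$. Since
$k_1\gtrsim N$, the subtracted term is $\gtrsim N^2/\ell^4$, and so $r<0$. As
for clustering, $C_x\le2E/[k_x(k_x-1)]\lesssim N\ell^2/k_x^2$ and $C_x\le1$.
A core node is adjacent to the rest of the core, so $C_x\gtrsim N/k_x^2$. Any
other node has $\gtrsim N/x\gtrsim k_x/\ell$ core neighbours, so
$C_x\gtrsim\ell^{-2}$. This proves (c).

For (d), shell $m$ consists of the ranks $N^{(m-1)/n}\le x<N^{m/n}$, with $N$
added to the last shell. By (\ref{deg}),
$\Omega_m\lesssim N\ell(1+\ell/n)\lesssim N\ell^2/n$. Hence
\[
\sum_m(\Omega_m/2E)^2\le\max_m\Omega_m/2E\lesssim1/n .
\]
At least $\lfloor n/3\rfloor$ shells have a lower end $z\ge N^{2/3}$. In such a
shell each rank $b\ge2z$ has at least $b/3$ lower members. By (\ref{int}), it
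is joined to each of them in the first direct graph with probability
$\gtrsim N\ell/b^2$. As $\ell/n\ge2$, the mean number of these internal links
is at least a constant times
\[
\sum_{2z\le b<ze^{\ell/n}}\frac{N\ell}{b}\gtrsim\frac{N\ell^2}{n}.
\]
Adding the shells and applying the Chernoff bound gives
$\sum_mE_m\gtrsim N\ell^2\asymp E$ for $n\ge3$. Thus $Q\ge2Q_0-D'/n$, with
positive constants $Q_0$ and $D'$ independent of $n$, and (d) follows.

When $n$ runs through the powers of two, each partition refines the previous
one. The modules are therefore nested, and the number of levels diverges with
$N$. By comparison, a random graph $G(N,p)$ with $1/N\le p\le0.99$ has maximal
modularity of order $(Np)^{-1/2}$ with high probability~\cite{MS}. At the
present density this is $1/\ell\to0$.

The exponent 2 does not depend on the shape of a broad source. It changes
when the source is concentrated on the low ranks, as for
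$\beta_x\propto x^{-\sigma}$ with $\sigma>1$.

\medskip\noindent
{\bf Result 3.} {\em Let $s_x\asymp x^{-\sigma}$ with $\sigma>1$. For
$\ell^2\le k\le N^{1/(\sigma+1)}$, the number of nodes of degree at least $k$
is $\asymp(M/k)^{1/\sigma}$. Hence}
\begin{equation}
\gamma=1+1/\sigma .
\label{gamma}
\end{equation}

Here (\ref{main}) and (\ref{ypow}) give $A\asymp\theta\asymp1$ and
$f_x\asymp x^{-\sigma}$. By (\ref{nu}) and the Chernoff bound,
$k_x\lesssim\max\{Mx^{-\sigma},\ell\}$, which yields the upper estimate. If
$x\ge M^{1/(\sigma+1)}$, a direct link joins $x$ to each lower rank with
probability $\gtrsim Mx^{-\sigma-1}$, so its mean degree in that graph is
$\gtrsim Mx^{-\sigma}$. For a small constant $\zeta$, all ranks between
$M^{1/(\sigma+1)}$ and $\zeta(M/k)^{1/\sigma}$ therefore have degree at least
$k$. The upper end of this interval is below $N$, and its ratio to the lower
end diverges because $M/N\to\infty$. This yields the lower estimate.

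Our last result goes from the network back to the source, and assumes nothing
about the shape of the latter.

\medskip\noindent
{\bf Result 4.} {\em There is a constant $D_0$ such that, if the expected number
of nodes $\bar V$ is at least $D_0\ell$, the injection above rank
$z=\lfloor\bar V/4\rfloor$ satisfies}
\begin{equation}
B_z\gtrsim\bar V/(M\ell).
\label{converse}
\end{equation}

To see this, sum (\ref{main}) over $x>2z$ and use (\ref{y}). The terms with
$i\le z$ have $x-i\ge x/2$, and $\sum_is_i/i\lesssim1$. Together with
$x^De^{-g_x}$ they contribute $O(e^{-\delta z/2})$. All other terms contribute
$\lesssim\sum_{i>z}s_i\lesssim\ell B_z$. By (\ref{nu}),
\[
\bar V/2\le\bar V-2z\le\sum_{x>2z}\nu_x\lesssim Me^{-\delta z/2}+M\ell B_z .
\]
For large $D_0$ the first term on the right tends to zero, and
(\ref{converse}) follows.

\section{Discussion}

With the rate constants and the number of recorded events held fixed,
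switching on a broad source changes a small homogeneous graph into a
scale-free, clustered and hierarchically modular one. This establishes the
conjecture of~\cite{SM} for the whole class (\ref{ladder})--(\ref{flux}). No
selection is involved, and the source may be perfectly uniform. Short paths,
disassortativity and a falling $C(k)$ commonly accompany heavy-tailed
degrees~\cite{stegehuis}. The modules are a separate effect, since (\ref{Q})
discounts what the degrees alone would give. They arise because a molecule
usually descends by a bounded factor in rank at each step.

The results also modify two earlier readings of the data. First, a
single-scale network does not indicate equilibrium, because Result~1 includes
atmospheres in which light sustains permanent currents. What separates the two
types is whether free energy arrives in bounded quanta or as molecules from
far up the ladder. Equations~(\ref{gamma}) and (\ref{converse}) make this
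dependence quantitative. Second, in these models the difference is not one of
size alone, as was proposed for the real networks in~\cite{lee}. A longer
record of a sourceless atmosphere can contain a finite fraction of all the
species, and its graph is still almost complete.

The reported values in table~\ref{tab} follow the predicted pattern. Mars,
Venus and Titan contain between 16\% and 31\% of all possible links, against
2.5\% for the Earth. The terrestrial exponent 2.16 is near 2, and the mean path
length 2.75 is below 3. This comparison is only qualitative. Our results are
asymptotic, and their constants can be large for energetic photons. The model
is well mixed, allows every conversion, activates the two partners of a
collision separately and does not track individual elements. Published
reaction lists, moreover, reflect the interests of their compilers as well as
the fluxes. Finally, the kinetics cannot tell a biosphere from an abiotic
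source with the same spectrum $\beta_x$.

A direct test is nevertheless available. Photochemical models already provide
the flux of every reaction, so the networks of different planets can be
sampled at equal $M$. The mechanism found here predicts that $V$ grows only
logarithmically with $M$ when there is no source, and that turnover falls
inversely with rank when there is a broad one. Extending the balance
(\ref{cut}) to chemistries with selection rules and fragmentation is the
natural next step.

\end{document}
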